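\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=14.5cm,textheight=22cm,hmarginratio=1:1]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Te}{\mathbb{T}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\Nul}{\mathcal{N}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Dop}{\mathbf{D}}
\newcommand{\Aop}{\mathbf{A}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Weighted integrability for elliptic equations]
{Weighted integrability of solutions to elliptic equations in the plane}
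\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borichev and Hedenmalm found a ``sawtooth'' curve $\beta(N,p)$, $0<p<+\infty$,
such that $\Delta^Nu=0$ has no nontrivial solution on the disk with
$\int|u|^pd^\alpha\diff A<+\infty$ precisely when $\alpha\le\beta(N,p)$; here
$d$ is the distance to the boundary. We show that this uniqueness holds,
endpoint included, on every bounded smooth planar domain and for every elliptic
operator of order $2N$ with smooth real coefficients whose classical Dirichlet
problem is uniquely solvable. The bound is sharp for each such operator when
$p\ge\frac13$, and for a dense set of them it is sharp for all $p$. For complex
coefficients the sawtooth is replaced by a curve obtained from Euclid's
algorithm, applied to the two factors of the boundary symbol. That curve is the
exact uniqueness threshold in the half-plane for every homogeneous elliptic
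operator with constant coefficients. It also gives the exact range of the
weighted a priori estimate for every elliptic operator with continuous
coefficients on a bounded $C^1$ domain.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notation}
Points of the plane are written $z=x+\imag t$, and $\diff A$ is area measure.
We put $\Hp:=\{t>0\}$, $\D(z,\rho):=\{w:|w-z|<\rho\}$ and $\D:=\D(0,1)$. For a
domain $\Omega$, let $d(z)$ be the distance to $\partial\Omega$, and let
$L^p_\alpha(\Omega):=L^p(\Omega,d^\alpha\diff A)$. Smooth means $C^\infty$, and
$W^k$, $W^k_0$ are the $L^2$ Sobolev spaces. For an elliptic operator $L$ of
order $m$, we study
\[
\Nul^p_\alpha(L,\Omega):=\{u\in W^m_\loc(\Omega)\cap L^p_\alpha(\Omega):\ Lu=0\}.
\]
Throughout, the real parameters $\alpha$ and $a$ are tied by
\begin{equation}
\alpha=-1-ap.
\label{eq-a}
\end{equation}
Thus $a$ is the order of boundary decay, in the mean, which $L^p_\alpha$
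demands.

\subsection{The sawtooth theorem}
Let $b_{0,N}(p):=-1-(N-1)p$,
\[
b_{j,N}(p):=\max\{-1-(N+j-1)p,\ -2-(N-j-1)p\},\qquad j=1,\ldots,N,
\]
and $\beta(N,p):=\min_{0\le j\le N}b_{j,N}(p)$. The main theorem of Borichev
and Hedenmalm \cite[Theorem 3.1]{BH} says that
\begin{equation}
\Nul^p_\alpha(\Delta^N,\D)=\{0\}\iff\alpha\le\beta(N,p).
\label{eq-BH}
\end{equation}
The harmonic case goes back to Aleksandrov \cite{Ale}. The terms with $j\ge2$
matter only for $p<\frac13$.

\subsection{General elliptic operators}
The proof of \eqref{eq-BH} rests on a factorization of $\Delta^N$ which is
special to the disk. Its authors raise the question of other domains and
operators, and they show that for $\Delta^2$ on a non-circular ellipse the
answer is different \cite[Section 8]{BH}.

We find that the uniqueness half of \eqref{eq-BH} nevertheless holds for all
smooth real elliptic operators on all bounded smooth domains, under the
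necessary assumption that it holds for smooth solutions with zero Dirichlet
data. The other half holds after an arbitrarily small change of the operator
(Theorem \ref{thm-main}). If uniqueness is replaced by the corresponding a
priori estimate, we obtain a necessary and sufficient condition for every
single operator, real or complex (Theorem \ref{thm-est}).

\subsection{Remarks on related work}
Liu, Per\"al\"a and Si \cite{LPS} extended \eqref{eq-BH} to $\Delta^N$ on the
ball of $\R^n$, for $p\ge\frac{n-2}{n-1}$. Hedenmalm \cite{Hed} related
polyharmonic functions which are flat along an arc to the Schwarz function. For
general operators there is an extensive weighted theory, see Maz'ya, Mitrea and
Shaposhnikova \cite{MMS} and Barton \cite{Bar}. It concerns $N-1<a<N$ and, in
the plane, $p>\frac12$.

From \cite[Section 4]{BH} we take the idea of combining two reasons for
vanishing, one coming from $L^1$ decay and one from holomorphic functions. We
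apply them to the Cauchy data of the solution. The Calder\'on projector and
Euclid's algorithm then take over the role of the factorization.

\section{The boundary symbol and Euclid's algorithm}

\subsection{The sequence of remainders}
Let $P(\lambda)=\sum_lc_l\lambda^l$ be a monic polynomial of degree $m\ge1$
without real zeros, and let
\[
L_P:=\sum_{l=0}^mc_l\,\partial_x^{m-l}\partial_t^l .
\]
Up to a constant factor, every homogeneous elliptic operator with constant
coefficients has this form. We factor $P=P_+P_-$, where $P_\pm$ is monic with
its zeros in $\pm\Hp$. Call the two factors $R_{-1},R_0$, so that
$\deg R_{-1}\ge\deg R_0$. Let $R_{j+1}$ be the remainder of $R_{j-1}$ on
division by $R_j$, normalized to be monic. As the factors are coprime, we end
with $R_J=1$. Put
\[
n_j:=\deg R_j,\qquad r_j:=m-1-n_j .
\]
Then $m/2\ge n_0>\cdots>n_J=0$ and $n_{-1}=m-n_0$. If the factors have equal
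degrees, their order does not affect these numbers.

\begin{lem}
{\rm(a)} For $0\le j\le J$ we have $R_j=AP_++BP_-$ with polynomials $A,B$, both
terms having degree at most $m-n_{j-1}$.

\noindent{\rm(b)} Every polynomial of degree at most $r_j$ is a sum
$S^0+S^++S^-$, where $\deg S^0<n_j$, and $S^\pm$ is a multiple of $P_\pm$ of
degree at most $r_j$.
\label{lem-euclid}
\end{lem}

\begin{proof}
Part (a) follows by induction, as the quotient of $R_{j-1}$ by $R_j$ has degree
$n_{j-1}-n_j$. For (b), it suffices to find a sum $S^++S^-$ of each exact
degree $k$ with $n_j\le k\le r_j$. If $k\ge n_0$, take $\lambda^{k-n_0}R_0$.
Otherwise $n_i\le k<n_{i-1}$ for some $1\le i\le j$, and we take
$\lambda^{k-n_i}R_i$. By (a), its two terms have degree at most
$k-n_i+m-n_{i-1}\le r_i\le r_j$.
\end{proof}

\subsection{The critical curve of a symbol}

\begin{defn}
$(0<p<+\infty)$ Let $a_0(p):=r_0$ and
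\[
a_j(p):=\min\{r_j,\ n_{j-1}-2+1/p\},\qquad j=1,\ldots,J.
\]
We put $a_P(p):=\max_{0\le j\le J}a_j(p)$ and $\beta_P(p):=-1-p\,a_P(p)$.
\end{defn}

By \eqref{eq-a}, the conditions $\alpha\le\beta_P(p)$ and $a\ge a_P(p)$ are the
same. Note that $a_P(p)\le m-1$.

\begin{lem}
If $a\ge a_P(p)$, there is an index $j\ge0$ such that $a\ge r_j$ and
$a-l\ge\max\{0,\frac1p-1\}$ for all integers $l$ with $0\le l<n_j$.
\label{lem-index}
\end{lem}

\begin{proof}
Take the largest $j$ with $r_j\le a$. If $j=J$, nothing more is claimed.
Otherwise $a_{j+1}(p)\le a<r_{j+1}$, so that $a\ge n_j-2+1/p$. In addition,
$a\ge r_0\ge n_j-1$.
\end{proof}

\subsection{Real symbols give the sawtooth}

\begin{prop}
If $P$ is real of degree $2N$, then $n_j=N-j$ for $0\le j\le N$, and $R_j$ is
real for $j\ge1$. Hence $-1-p\,a_j(p)=b_{j,N}(p)$ and $\beta_P(p)=\beta(N,p)$.
\label{prop-real}
\end{prop}

\begin{proof}
This is the classical argument of Hermite, Biehler and Sturm. Write
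$P_\pm=E\pm\imag F$ with $E,F$ real. The argument of $P_+$ increases strictly
from $-N\pi$ to $0$ along $\R$. So $E$ and $F$ have degrees $N$ and $N-1$, with
simple real interlacing zeros. If $N\ge2$, the remainder of $E$ modulo $F$
alternates in sign at the zeros of $F$. It therefore has degree $N-2$, and its
zeros interlace those of $F$. We continue in this way. Up to constant factors,
$F$ and the successive remainders are $R_1,R_2,\ldots$.
\end{proof}

\begin{rem}
Complex symbols may give other curves, even if $\deg P_+=\deg P_-$. Let
$H(\lambda):=(\lambda^2-1)(\lambda-\imag)(\lambda+2\imag)$, so that
$H'(\pm1)=\pm6+2\imag$. For small $c>0$, the quartic $H\pm c$ has exactly three
zeros in $\pm\Hp$, and we write $H\pm c=(\lambda-\lambda_\pm)P_\pm$
accordingly. Then $\lambda_+\ne\lambda_-$ and
\[
(\lambda-\lambda_-)(P_+-P_-)+(\lambda_--\lambda_+)P_+=2c .
\]
So $(n_0,n_1,n_2)=(3,2,0)$, and $\beta_P(\frac15)=-2<-\frac95=\beta(3,\frac15)$.
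\label{rem-complex}
\end{rem}

\subsection{Variable coefficients}
Let $L=\sum_{|\gamma|\le m}c_\gamma\partial^\gamma$ have principal symbol
$\sigma(z,\xi)=\sum_{|\gamma|=m}c_\gamma(z)\xi^\gamma$. We call $L$ elliptic if
$\sigma(z,\xi)\ne0$ for $z\in\bar\Omega$ and $\xi\in\R^2\setminus\{0\}$. At
$\zeta\in\partial\Omega$, with unit tangent $\tau$ and interior unit normal
$\nu$, the \emph{boundary symbol} is
$P_\zeta(\lambda):=\sigma(\zeta,\tau+\lambda\nu)/\sigma(\zeta,\nu)$. The
numbers $n_j$ do not depend on the sign of $\tau$. We put
\[
\beta_L(p):=\min_{\zeta\in\partial\Omega}\beta_{P_\zeta}(p).
\]

\section{Main results}

\subsection{The sawtooth theorem for real operators}
Let $\Omega$ be a bounded smooth domain, not necessarily simply connected. Let
$\mathfrak L_N(\Omega)$ consist of the elliptic operators of order $2N$ with
real coefficients in $C^\infty(\bar\Omega)$ whose homogeneous Dirichlet problem
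has only the trivial solution in $C^\infty(\bar\Omega)$. We give this class the
topology of the operator norm $W^{2N}(\Omega)\to L^2(\Omega)$.

\begin{thm}[The general sawtooth theorem]
$(0<p<+\infty)$ Let $L\in\mathfrak L_N(\Omega)$.

\noindent{\rm(a)} If $\alpha\le\beta(N,p)$, then
$\Nul^p_\alpha(L,\Omega)=\{0\}$.

\noindent{\rm(b)} If $\alpha>\min\{b_{0,N}(p),b_{1,N}(p)\}$, then
$\Nul^p_\alpha(L,\Omega)\ne\{0\}$. In particular, {\rm(a)} is sharp for
$p\ge\frac13$.

\noindent{\rm(c)} Every neighborhood of $L$ contains an operator
$L'\in\mathfrak L_N(\Omega)$ such that, for all $p$ and $\alpha$,
\[
\Nul^p_\alpha(L',\Omega)=\{0\}\iff\alpha\le\beta(N,p).
\]
\label{thm-main}
\end{thm}

\subsection{Complex operators}
Part (a) comes from a local regularity theorem, in which the order is arbitrary
and the coefficients may be complex.

\begin{thm}
$(0<p<+\infty)$ Let $L$ be elliptic, and let its coefficients and
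$\partial\Omega$ be smooth in a neighborhood $\mathcal O$ of
$\zeta\in\partial\Omega$. Suppose that $Lu=0$ in $\Omega\cap\mathcal O$ and
$\int_{\Omega\cap\mathcal O}|u|^pd^\alpha\diff A<+\infty$, where
$\alpha\le\beta_{P_\zeta}(p)$. Then, near $\zeta$, $u$ is smooth up to the
boundary, and its derivatives of order at most $a$ vanish on the boundary.
\label{thm-reg}
\end{thm}

\begin{thm}
$(0<p<+\infty)$ For every monic $P$ of degree $m\ge1$ without real zeros,
\[
\Nul^p_\alpha(L_P,\Hp)=\{0\}\iff\alpha\le\beta_P(p).
\]
\label{thm-half}
\end{thm}

By Remark \ref{rem-complex}, uniqueness below the sawtooth can thus fail for a
properly elliptic operator of order six.

\subsection{The a priori estimate}
Let $[f]_E$ denote the root mean square of $f$ over a set $E$. As in
\cite{Bar}, we use local averages to make sense of $p<1$. Put
\[
\tilde f(z):=[f]_{\D(z,d(z)/2)},\qquad
\|f\|_{p,\alpha}^*:=\|\tilde f\|_{L^p_\alpha(\Omega)},\qquad
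\Dop u:=\sum_{|\gamma|\le m}d^{|\gamma|}|\partial^\gamma u|.
\]

\begin{thm}
$(0<p<+\infty)$ Let $\Omega$ be a bounded $C^1$ domain. Let $L$ be elliptic of
order $m$, with bounded complex coefficients, those of order $m$ being
continuous on $\bar\Omega$.

\noindent{\rm(a)} The estimate
\begin{equation}
\|\Dop u\|^*_{p,\alpha}\le C\|d^mLu\|^*_{p,\alpha}+C\|u\|_{L^2(E)},
\qquad u\in C_c^\infty(\Omega),
\label{eq-est}
\end{equation}
holds for some constant $C$ and some compact $E\subset\Omega$ if and only if
\[
\alpha<\beta_L(p)\quad\text{and}\quad
\alpha\notin\{-1,\,-1-p,\ldots,\,-1-(m-1)p\}.
\]

\noindent{\rm(b)} If $\alpha<\beta_L(p)$, then every
$u\in\Nul^p_\alpha(L,\Omega)$ is $\mathrm O(d^{\,b})$ for all $b<m/2$, and it
belongs to $W^N_0(\Omega)$ if $m=2N$. In particular,
$\Nul^p_\alpha(\Delta^N,\Omega)=\{0\}$ for $\alpha<\beta(N,p)$.
\label{thm-est}
\end{thm}

We prove Theorem \ref{thm-reg} in Sections \ref{sec-data} and \ref{sec-reg},
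Theorem \ref{thm-half} in Section \ref{sec-ker}, Theorem \ref{thm-main} in
Section \ref{sec-main}, and Theorem \ref{thm-est} in Section \ref{sec-est}.

\section{Hardy-Littlewood ellipticity and the Cauchy data}
\label{sec-data}

\subsection{The interior estimate}
The following is standard; compare \cite[Lemma 4.2]{BH}, where the argument is
credited to Pavlovi\'c.

\begin{lem}
$(0<p<+\infty)$ Let $L$ be as in Theorem \ref{thm-est}, or let $L=L_P$. If
$u\in W^m_\loc$ solves $Lu=0$ in a disk $\D(z,\rho)$ contained in the domain,
and $0<\theta<1$, then
\[
|u(z)|^p+\sum_{|\gamma|\le m}\rho^{|\gamma|p}
[\partial^\gamma u]_{\D(z,\theta\rho)}^p
\le\frac{C}{\rho^2}\int_{\D(z,\rho)}|u|^p\diff A,
\]
with $C$ independent of $u,z,\rho$. For smooth coefficients, the same bound
holds for each $\rho^{|\gamma|p}|\partial^\gamma u(z)|^p$.
\label{lem-HL}
\end{lem}

\begin{proof}
For $p\ge2$ this follows from the interior $L^q$ estimates, Sobolev's
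embedding, and scaling. Let $p<2$. After shrinking the disk slightly we may
assume $u$ bounded. Let $\delta(w)$ be the distance to the complement of the
disk, and let $w$ maximize $\delta^2|u|^p$. Then $|u|^p\le4|u(w)|^p$ on
$\D(w,\delta(w)/2)$, and the case $p=2$ on that disk gives
$\delta(w)^2|u(w)|^p\le C\int|u|^p\diff A$. This bounds $u$ on smaller
concentric disks, and the bounds for the derivatives follow.
\end{proof}

\subsection{Distributions which vanish in the mean}
Fix $p$. We identify $\Te:=\R/2\pi\Z$ with the unit circle. For a distribution
$f$ on $\Te$, viewed as periodic on $\R$, let
\[
\mathcal M_Mf(y,\rho):=\sup\Big\{\big|\big\langle f,\rho^{-1}
\phi\big((\cdot-y)/\rho\big)\big\rangle\big|:\
\phi\in C_c^\infty(-1,1),\ \|\phi\|_{C^M}\le1\Big\}.
\]
We write $f\in\Zc^s$ if, for some $M$,
$\|\mathcal M_Mf(\cdot,\rho)\|_{L^p(\Te)}=\mathrm o(\rho^s)$ as $\rho\to0$.
Clearly $\Zc^s$ is a module over $C^\infty(\Te)$, and
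$\partial_x\Zc^s\subset\Zc^{s-1}$.

Let $B^s$ be the Besov space $B^s_{p,\infty}(\Te)$, and let $\Pi_+,\Pi_-$ be
the projections onto the nonnegative and the negative frequencies. We write
$M_p(G,\varrho)$ for the $L^p$ mean of $G$ on $|z|=\varrho$. We need two known
facts, valid for $0<p<+\infty$.

(B1) A classical pseudodifferential operator of order $k$ on $\Te$ maps $B^s$
into $B^{s-k}$. This covers $\Pi_\pm$, smooth multipliers, and a parametrix of
$\partial_x$. Moreover, $\bigcup_sB^s=\mathcal D'$ and $\bigcap_sB^s=C^\infty$.
See \cite{Tri}.

(B2) Let $G$ be holomorphic in $\D$ with boundary distribution $g$, and let
$k>s$ be a positive integer. Then $g\in B^s$ if and only if
$M_p(G^{(k)},\varrho)=\mathrm O((1-\varrho)^{s-k})$. For $s>0$, this holds if
and only if $G$ is in the Hardy space $H^p$ and
$\|\Delta_h^kG\|_{H^p}=\mathrm O(|h|^s)$, where
$\Delta_hG(z):=G(e^{\imag h}z)-G(z)$. See Oswald \cite{Osw} and Pavlovi\'c
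\cite{Pav}. By conjugation, the analogous statement holds for antiholomorphic
$G$.

Part (c) of the next lemma is a variant of the F.\ and M.\ Riesz theorem.

\begin{lem}
{\rm(a)} If $s\ge\max\{0,\frac1p-1\}$, then $\Zc^s=\{0\}$.

\noindent{\rm(b)} $\Zc^0\subset B^0$.

\noindent{\rm(c)} If $g\in\Zc^0$, $s>0$, and one of $\Pi_\pm g$ is in $B^s$,
then $g\in B^s$.
\label{lem-Z}
\end{lem}

\begin{proof}
(a) Let $f\in\Zc^s$, and let $f_\rho$ be its mollification at scale $\rho$. A
test function at $(y,\rho)$ is a bounded multiple of one at $(y',2\rho)$ when
$|y-y'|<\rho$. Hence both $\|f_\rho\|_p$ and $\rho^{1/p}\|f_\rho\|_\infty$ are
$\mathrm o(\rho^s)$. By the assumption on $s$, this gives $\|f_\rho\|_1\to0$,
so $f=0$.

(b) Let $g\in\Zc^0$, and let $G=G_++G_-$ be its Poisson integral, with $G_\pm$
that of $\Pi_\pm g$. Splitting the Poisson kernel of the half-plane into dyadic
pieces, we get
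\[
|G(e^{\imag y-t})|\le C\sum_{k\ge0}2^{-k}\mathcal M_Mg(y,2^kt).
\]
For $M$ large, $\|\mathcal M_Mg(\cdot,\rho)\|_p$ is bounded for $\rho>0$ and
tends to $0$ with $\rho$. Therefore
\begin{equation}
M_p(G,\varrho)\to0\quad\text{as }\varrho\to1^-.
\label{eq-means}
\end{equation}
Lemma \ref{lem-HL} for the Laplacian gives
$M_p(\nabla G,\varrho)=\mathrm O((1-\varrho)^{-1})$, and (B2) gives
$\Pi_\pm g\in B^0$.

(c) The means of $G_\pm$ increase with $\varrho$, and by \eqref{eq-means} they
have the same limit, finite or not. The same holds for $\Delta^k_hG_\pm$, since
$\Delta_h^kG$ also satisfies \eqref{eq-means}. Thus
\[
\|G_+\|_{H^p}=\|\bar G_-\|_{H^p},\qquad
\|\Delta_h^kG_+\|_{H^p}=\|\Delta_h^k\bar G_-\|_{H^p},
\]
and the assertion follows from (B2).
\end{proof}

\subsection{The Cauchy data of a solution}
\label{subsec-data}
In the setting of Theorem \ref{thm-reg}, we take as coordinates the arc length
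$x$ along the boundary, measured from $\zeta$, and the distance $t=d$. We
divide $L$ by the coefficient of $\partial_t^m$. The principal part at $(x,0)$
is then $L_{P_x}$, where $P_x$ is the boundary symbol. We work on
$I\times(0,\delta)$, with $I$ a short interval about $0$, which we regard as an
arc of $\Te$. The subscript ``loc'' means membership after multiplication by
any $\chi\in C_c^\infty(I)$. Since $\alpha<0$, the hypothesis on $u$ implies
\begin{equation}
\int_0^\rho\!\!\int_I|u|^p\diff x\,\diff t=\mathrm o(\rho^{1+ap}),
\qquad\rho\to0.
\label{eq-littleo}
\end{equation}

\begin{lem}
The map $t\mapsto u(\cdot,t)$ is smooth on $[0,\delta)$ with values in
$\mathcal D'(I)$, and the Cauchy data $f_l:=\partial_t^lu(\cdot,0)$ satisfy
$f_l\in\Zc^{a-l}_\loc$ for $0\le l<m$.
\label{lem-trace}
\end{lem}

\begin{proof}
Suppose first that $Lu=0$ on $(-3,3)\times(0,3)$, with $\int|u|^p\diff A\le1$
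there. Put $\mathbf u:=(\partial_t^lu)_{l<m}$. By Lemma \ref{lem-HL},
\[
|\langle\mathbf u(\cdot,t),\phi\rangle|\le Ct^{-s}\|\phi\|_{C^M},
\qquad0<t\le1,\quad\phi\in C_c^\infty(-1,1),
\]
with $M=0$ and some non-integer $s>0$. The equation reads
$\partial_t\mathbf u=\mathcal A\mathbf u$, where $\mathcal A$ is a matrix of
differential operators in $x$ of order at most $m$. We move $\mathcal A$ onto
$\phi$ and integrate from $t$ to $1$. This gives the same estimate with $(s,M)$
replaced by $(\max\{s-1,0\},M+m)$. After finitely many steps we reach $s=0$. By
the equation, all $t$-derivatives are then bounded as distributions too. So the
traces exist, and $|\langle f_l,\phi\rangle|\le C\|\phi\|_{C^M}$.

The constants are uniform for the equations solved by $u(y+\rho x,\rho t)$ with
$\rho$ small. For the given $u$, this yields
\[
\rho^{lp}\,\mathcal M_Mf_l(y,\rho)^p\le\frac C{\rho^2}
\int_0^{3\rho}\!\!\int_{y-3\rho}^{y+3\rho}|u|^p\diff x\,\diff t .
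\]
It remains to integrate in $y$ over a compact part of $I$ and use
\eqref{eq-littleo}.
\end{proof}

\section{Regularity at the boundary}
\label{sec-reg}

\subsection{The Calder\'on relations}
We keep the setting of Subsection \ref{subsec-data}, and use the local form of
the Calder\'on projector (see \cite{See}, \cite[Chapter 5]{CP},
\cite[Sections 18.2 and 20.1]{Hor}). It is obtained by applying a parametrix of
$L$ to the multiple layer $L(1_{\{t>0\}}u)$ and taking traces, and it reads as
follows.

\emph{There is a matrix $\mathbf C=(C_{ll'})_{0\le l,l'<m}$ of properly
supported classical pseudodifferential operators on $I$, of orders $l-l'$, such
that $f=(f_l)$ satisfies $f-\mathbf Cf\in C^\infty(I)$. At $(x,\xi)$, the range
of the principal symbol of $\mathbf C$ consists of the Cauchy data of the
solutions of $P_x((\imag\xi)^{-1}\partial_t)v=0$ which decay as
$t\to+\infty$.}

For $\pm\xi>0$, the decaying solutions are those annihilated by
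$P_{x,\pm}((\imag\xi)^{-1}\partial_t)$. The factors $P_{x,\pm}$ are coprime, so
they depend smoothly on $x$. Given $k<m$ and a polynomial
$S=\sum_{l\le k}s_l(x)\lambda^l$ with smooth coefficients, we put
\[
S_k[f]:=\sum_{l=0}^ks_l\,\partial_x^{k-l}f_l .
\]
Let $(\mathrm H_s)$ be the statement that $f_l\in B^{s-l}_\loc$ for all $l<m$.

\begin{lem}
If $(\mathrm H_s)$ holds, and $P_{x,\pm}$ divides $S$ for every $x$, then
$\Pi_\pm(\chi S_k[f])\in B^{s+1-k}$ for all $\chi\in C_c^\infty(I)$.
\label{lem-gain}
\end{lem}

\begin{proof}
Modulo smooth functions, the expression equals
$\Pi_\pm(\chi S_k[\mathbf Cf])$. The operator which acts here on $f_{l'}$ is
classical of order $k-l'$. Its principal symbol vanishes for $\mp\xi>0$ because
of $\Pi_\pm$. For $\pm\xi>0$, it is a multiple of
$(S((\imag\xi)^{-1}\partial_t)v)(0)$ with $v$ a decaying solution, so it
vanishes as well. The order is therefore at most $k-l'-1$, and (B1) applies.
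\end{proof}

\subsection{The proof of the regularity theorem}

\begin{proof}[Proof of Theorem \ref{thm-reg}]
Take $j$ from Lemma \ref{lem-index} for $P=P_\zeta$, and write $r=r_j$. By
Lemmas \ref{lem-trace} and \ref{lem-Z}(a),
\begin{equation}
f_l=0\quad(l<n_j),\qquad\partial_x^{r-l}f_l\in\Zc^0_\loc\quad(l\le r).
\label{eq-two}
\end{equation}
Lemma \ref{lem-euclid}(b) says that a certain linear map, which depends
smoothly on $x$, is onto at $x=0$. It has a smooth right inverse nearby. So,
after shrinking $I$, the decomposition of that lemma holds for all $x\in I$,
with the same degree bounds and with smooth coefficients. We may also assume
that $(\mathrm H_s)$ holds for some integer $s$. We show that $(\mathrm H_s)$
implies $(\mathrm H_{s+1})$.

\textsc{Step 1}. \emph{We have $f_l\in B^{s+1-l}_\loc$ for $l\le r$.} If $s<r$,
this follows from \eqref{eq-two} and Lemma \ref{lem-Z}(b). Let $s\ge r$, and
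decompose $\lambda^l=S^0+S^++S^-$. By \eqref{eq-two},
\[
\chi\,\partial_x^{r-l}f_l=\chi S^+_r[f]+\chi S^-_r[f],
\]
and both terms are in $\Zc^0$. Lemma \ref{lem-gain} gives
$\Pi_\pm(\chi S_r^\pm[f])\in B^{s+1-r}$. By Lemma \ref{lem-Z}(c), both terms
are in $B^{s+1-r}$, and the claim follows.

\textsc{Step 2}. \emph{We have $f_k\in B^{s+1-k}_\loc$ for $r<k<m$.} We use
induction on $k$. Since $k\ge r_0+1=m-n_0\ge\deg P_{x,\pm}$, we may apply Lemma
\ref{lem-gain} to the monic polynomial $S=\lambda^{k-\deg P_{x,\pm}}P_{x,\pm}$.
The difference $S_k[f]-f_k$ involves only $f_l$ with $l<k$, so it is in
$B^{s+1-k}_\loc$. Hence $\Pi_\pm(\chi f_k)\in B^{s+1-k}$ for both signs.

It follows that all the $f_l$ are smooth. By Borel's lemma there is a smooth
$\tilde u$ with these Cauchy data such that $L\tilde u$ vanishes to infinite
order on $t=0$. Then $L(1_{\{t>0\}}(u-\tilde u))$ is smooth across $t=0$, and
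interior regularity shows that $u$ is smooth up to the boundary. Finally, a
smooth function with \eqref{eq-littleo} has $\partial_t^lu(\cdot,0)=0$ for all
$l\le a$.
\end{proof}

\begin{cor}
Let $a\ge a_P(p)$, and let $\mu=\lfloor a\rfloor+1$; if $a\ge m-1$, then $\mu$
may be any positive integer. If $L_Pu=0$ in $B:=(-1,2)\times(0,2)$, then
\[
\sum_{|\gamma|\le m}t^{|\gamma|}|\partial^\gamma u|\le
Ct^\mu\bigg(\int_B|u|^pt^{\alpha}\diff A\bigg)^{1/p}
\quad\text{on }[0,1]\times(0,1].
\]
\label{cor-model}
\end{cor}

\begin{proof}
By Lemma \ref{lem-HL}, the solutions with finite integral form a quasi-Banach
space in which convergence implies locally uniform convergence. By Theorem
\ref{thm-reg} and the closed graph theorem, restriction is bounded from this
space into each $C^k([0,1]^2)$. The solutions vanish to order $\mu$ on $t=0$;
for $a\ge m-1$, the equation shows that they vanish to infinite order. Taylor's
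formula completes the proof.
\end{proof}

\section{A family of kernels}
\label{sec-ker}

\subsection{The kernel attached to a remainder}
Fix $1\le j\le J$, and write $r=r_j$ and $\kappa:=n_{j-1}-1$, so that
$0\le\kappa<r$. Let $\Gamma_\pm\subset\pm\Hp$ be positively oriented contours
around the zeros of $P_\pm$, and put $\Gamma:=\Gamma_+\cup\Gamma_-$. Let $\phi$
be meromorphic in $\C$ with only real, simple poles. We choose $F$ holomorphic
in $\C\setminus\R$ with $F^{(\kappa)}=\phi$, and set
\[
U_j[\phi](x,t):=\frac1{2\pi\imag}\int_\Gamma
\frac{R_j(\lambda)}{P(\lambda)}\,F(x+\lambda t)\,\diff\lambda,\qquad t>0.
\]

\begin{lem}
The function $U=U_j[\phi]$ does not depend on the choice of $F$, and it solves
$L_PU=0$. It extends smoothly to the real line away from the poles, where
\begin{equation}
\partial_t^lU=0\quad(l<r),\qquad\partial_t^rU=\phi^{(r-\kappa)}.
\label{eq-bdry}
\end{equation}
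If $\phi(z)=\mathrm O(|z-x_0|^{-M})$ as $z\to x_0\in\R$, or as $z\to\infty$,
then in the same limit
\begin{equation}
U=\mathrm O\big(t^r|z-x_0|^{\kappa-M-r}\big).
\label{eq-size}
\end{equation}
\label{lem-ker}
\end{lem}

\begin{proof}
Applying $L_P$ cancels the denominator, so $L_PU=0$ by Cauchy's theorem. By
Lemma \ref{lem-euclid}(a), $R_j/P=A/P_-+B/P_+$, and both fractions are
$\mathrm O(|\lambda|^{-\kappa-1})$ at infinity. Hence
\begin{equation}
\int_{\Gamma_+}\lambda^l\frac{R_j}P\,\diff\lambda=
\int_{\Gamma_-}\lambda^l\frac{R_j}P\,\diff\lambda=0,\qquad0\le l<\kappa.
\label{eq-mom}
\end{equation}
So $U$ is unchanged if we add to $F$, in either half-plane, a polynomial of
degree less than $\kappa$. In particular, near a real point which is not a pole
we may take $F$ holomorphic across $\R$. As
$R_j/P=\lambda^{-r-1}+\mathrm O(|\lambda|^{-r-2})$, we obtain \eqref{eq-bdry}.

For $|z|=1$ and $\lambda\in\Gamma$, the points $x+\lambda t$ stay in a compact
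part of a fixed annulus $\mathcal R$ about $0$. The primitive $F$ may be chosen
bounded by $C\sup_{\mathcal R}|\phi|$ on each half of $\mathcal R$, or on a
disk about $\pm1$. With Taylor's formula near $\pm1$, this gives
$|U|\le Ct^r\sup_{\mathcal R}|\phi|$ for $|z|=1$. Now \eqref{eq-size} follows
by translation and the scaling rule
$U_j[\phi](\rho z)=\rho^\kappa U_j[\phi(\rho\,\cdot)](z)$.
\end{proof}

Suppose that $a\le a_j(p)$ and $a<r$. Then $(\kappa-1-r)p\ge(a-r)p-1$, and
\eqref{eq-size} with $M=1$ shows that on every bounded interval $I$,
\begin{equation}
\int_I|U(x,t)|^p\diff x\le Ct^{rp}\int_\R(|x|+t)^{(a-r)p-1}\diff x\le Ct^{ap},
\qquad0<t\le1.
\label{eq-layer}
\end{equation}

\subsection{The half-plane}

\begin{lem}
Let $0\le j\le J$, $a\le a_j(p)$ and $a<r_j$. Then $L_PU=0$ has a nontrivial
solution in $\Hp$ with $\int_\R|U(x,t)|^p\diff x\le Ct^{ap}/(1+t)$ for all
$t>0$.
\label{lem-exist}
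\end{lem}

\begin{proof}
Let $M$ be large. For $j\ge1$, take $U_j[\phi]$ with
$\phi(z)=\prod_{l=1}^M(z-l)^{-1}$, and use \eqref{eq-bdry}, \eqref{eq-size} at
infinity, and \eqref{eq-layer}. For $j=0$, choose the sign so that
$P_\pm=R_{-1}$, and take
\[
U(x,t)=\int_{\Gamma_\pm}(x+\lambda t\pm\imag)^{-M}
\frac{\diff\lambda}{P_\pm(\lambda)} .
\]
This solution vanishes on $\R$ to the exact order $\deg P_\pm-1=r_0$, and it is
$\mathrm O(t^{r_0}(1+|z|)^{-M})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-half}]
If $a<a_P(p)$, Lemma \ref{lem-exist} with a slightly larger $a$ gives a
nontrivial element of $\Nul^p_\alpha(L_P,\Hp)$. If $a\ge a_P(p)$ and $u$ is in
this space, we apply Corollary \ref{cor-model} to $u(x_0+\rho x,\rho t)$. We
get $|u(x_0,t)|\le C(t/\rho)^\mu\rho^{a-1/p}\|u\|_{L^p_\alpha}$ for $\rho\ge t$.
Since $\mu>a$, letting $\rho\to+\infty$ shows that $u=0$.
\end{proof}

\section{The proof of the general sawtooth theorem}
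\label{sec-main}

In this section $m=2N$ and $L\in\mathfrak L_N(\Omega)$. By G\aa rding's
inequality, the Fredholm alternative and elliptic regularity, $L$ is an
isomorphism $W_0^N\to W^{-N}$ and $W^{2N}\cap W^N_0\to L^2$.

\subsection{Uniqueness, and the first tooth}

\begin{proof}[Proof of Theorem \ref{thm-main}(a) and (b)]
If $\alpha\le\beta(N,p)$, then $a\ge N-1$. By Proposition \ref{prop-real} and
Theorem \ref{thm-reg}, every $u\in\Nul^p_\alpha(L,\Omega)$ is smooth on
$\bar\Omega$ with zero Dirichlet data. So $u=0$.

The solution $u_0$ with Dirichlet data $(0,\ldots,0,1)$ is
$\mathrm O(d^{N-1})$, so it is in $L^p_\alpha$ for $\alpha>b_{0,N}(p)$. The
Green function $G(z,w)$ of the Dirichlet problem is smooth on
$\bar\Omega\times\bar\Omega$ off the diagonal, and by Krasovski\u\i's estimates
\cite{Kra}, $|\nabla_z^N\nabla_w^NG|\le C|z-w|^{-2}$. Green's formula writes
$u_0$ as a boundary integral of the solutions
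$K_\zeta:=\partial^N_{\nu(w)}G(\cdot,w)|_{w=\zeta}$, so some $K_\zeta$ is
nontrivial. Its Dirichlet data vanish off $\zeta$. We integrate
$\nabla^NK_\zeta$ from the boundary to $z$ along a path of length
$\mathrm O(d(z))$ whose distance to $\zeta$ is comparable to $|z-\zeta|$, and
find $|K_\zeta(z)|\le Cd(z)^N|z-\zeta|^{-2}$. Hence $K_\zeta\in L^p_\alpha$ for
$\alpha>b_{1,N}(p)$. Finally, for $p\ge\frac13$ and $j\ge2$ we have
$a_j(p)\le N-3+1/p\le a_1(p)$.
\end{proof}

\subsection{Periodic kernels}
For part (c) we may assume $N\ge2$. Let $P_y$, $y\in\Te$, be a smooth family of
real symbols of degree $2N$. By Proposition \ref{prop-real}, the remainders
$R_j$, $j\ge1$, are real and of constant degree, hence smooth in $y$. Here
$r_j=N+j-1$ and $\kappa=N-j$. For $2\le j\le N$, let $\phi_j:=1/\sin$ if $N+j$
is even, and $\phi_j:=\cot$ if $N+j$ is odd. Then $\phi_j^{(N+j)}$ has no real
zeros. For $\cot$ this is seen from the partial fraction expansion, and for
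$1/\sin$ from the positivity of the even Taylor coefficients of $1/\cos$.

We write $U_j(y;X,T)$ for the kernel $U_j[\phi_j](X,T)$ of $P_y$. It is real,
smooth in $y$, and $2\pi$-periodic in $X$. The points $(k\pi,0)$, $k\in\Z$, are
called the \emph{poles}.

\begin{lem}
{\rm(a)} There are smooth functions $c_j$ such that $U_j-c_j(y)T^{N-j}$ and all
its derivatives decay exponentially as $T\to+\infty$.

\noindent{\rm(b)} There is $T_0\in(0,\frac14)$ such that the vectors
$\nabla^mU_j:=(\partial_X^{m-l}\partial_T^lU_j)_{l=0}^m$, $2\le j\le N$, are
linearly independent for all $y$, at all points with $0\le T\le3T_0$ other than
the poles.
\label{lem-per}
\end{lem}

\begin{proof}
(a) In each half-plane, $\phi_j$ is a constant plus a series of decaying
exponentials. We integrate termwise and use \eqref{eq-mom}.

(b) On $T=0$, \eqref{eq-bdry} shows that the first nonzero entry of
$\nabla^mU_j$ has index $r_j$ and equals $\phi_j^{(N+j)}$. So the vectors are
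independent there. Near a pole, which we move to the origin, $\nabla^mU_j$ is a
bounded term plus a nonzero multiple of the homogeneous vector
\[
\bigg(\int_\Gamma\lambda^l\frac{R_j(\lambda)}{P_y(\lambda)}
(X+\lambda T)^{-N-j-1}\diff\lambda\bigg)_{l=0}^m .
\]
Suppose that a combination of these vectors, with coefficients $\eta_j$,
vanishes at a point $(X,T)\ne0$ with $T\ge0$. Then the combined integrand has
no poles at the zeros of $P_y$, and so $P_y$ divides
\[
\sum_j\eta_jR_j(\lambda)(X+\lambda T)^{N-j}.
\]
The polynomials $R_j(\lambda)(X+\lambda T)^{N-j}$ have distinct degrees, all
less than $m$. Hence every $\eta_j=0$. By homogeneity and compactness, the
$\nabla^mU_j$ are independent in punctured half-disks of a fixed radius about
the poles. Compactness of the rest of a period on $T=0$ now gives $T_0$.
\end{proof}

\subsection{The remaining teeth}
The plan is to place the periodic kernels along the boundary at a small scale,
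and then to adjust the operator so that they become exact solutions.

\begin{proof}[Proof of Theorem \ref{thm-main}(c)]
Near each boundary component we use coordinates $(x,t)\in\Te\times[0,\delta)$,
equal to arc length and distance multiplied by a common constant. The
construction is carried out on all components at once. Let $\epsilon$ be the
reciprocal of a large integer, and put $(X,T):=(x,t)/\epsilon$. Let $\varrho$
be the distance from $(X,T)$ to the poles.

\textsc{Step 1}. \emph{Approximate solutions.} Take a smooth real function
$\vartheta(X,T)$ which is $\pi$-periodic in $X$, vanishes for $T\ge1$, and
equals $-X$ for $|X+\imag T|\le T_0$. Let $\chi\in C_c^\infty([0,\delta))$ be
real and equal to $1$ near $0$. With the boundary symbols of $L$ as the family
$P_y$, put
\[
v_j:=\chi(t)\,U_j\big(x+\epsilon\vartheta(X,T);X,T\big),\qquad2\le j\le N.
\]
In the variables $(X,T)$, each derivative which falls on the first argument
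brings a factor $\epsilon$, and so do the lower order terms of $\epsilon^mL$.
Therefore, on the set where $T\le1$ and $\varrho\ge T_0/2$,
\begin{equation}
\epsilon^mLv_j=\mathrm O(\epsilon),\qquad
\nabla^m_{X,T}v_j=(\nabla^mU_j)(x;X,T)+\mathrm O(\epsilon).
\label{eq-approx}
\end{equation}
The first bound persists under differentiation in $(X,T)$. For $T\ge1$, Lemma
\ref{lem-per}(a) gives $|Lv_j|\le C\epsilon^{1-m}e^{-cT}+C\epsilon^{j-N}$.

\textsc{Step 2}. \emph{Correction in the interior.} Let $\psi$ be a smooth real
function of $T$, equal to $0$ for $T\le T_0$ and to $1$ for $T\ge2T_0$. We
extend it by $1$ to the rest of $\Omega$. Since $j\ge2$, Step 1 shows that
$\|d^N\psi Lv_j\|_{L^2}\le C\epsilon^{3/2-N}$. Let $w_j\in W^N_0$ solve
$Lw_j=-\psi Lv_j$. Hardy's inequality $\|d^{-N}w\|_{L^2}\le C\|w\|_{W_0^N}$ and
its dual give
\[
\|d^{-N}w_j\|_{L^2}\le C\epsilon^{3/2-N}.
\]
So the $L^2$ norm of $w_j$ on $T\le1$, with respect to $\diff X\diff T$, is
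$\mathrm O(\epsilon^{1/2})$. By \eqref{eq-approx} and interior estimates, $w_j$
and its $(X,T)$-derivatives of order at most $m$ are
$\mathrm O(\epsilon^{1/2})$ for $T_0\le T\le3T_0$. We put
\[
u_j:=v_j+\psi w_j .
\]
These functions are real and smooth on $\bar\Omega$ off the poles, and
$u_j=v_j$ for $T\le T_0$. They are nontrivial, and by \eqref{eq-bdry} and
\eqref{eq-layer}, $u_j\in L^p_\alpha(\Omega)$ whenever $\alpha>b_{j,N}(p)$.

\textsc{Step 3}. \emph{The new operator.} We cover $\bar\Omega$ by three
relatively open sets $\mathcal O_i$, and find on each an operator $L_i$ which
annihilates all the $u_j$.

On $\mathcal O_1:=\bar\Omega\setminus\{T\le2T_0\}$, we take $L_1:=L$.

On $\mathcal O_2:=\{\varrho<T_0\}$, the first argument of $U_j$ is locally
constant. Let $L_2$ be the principal part of $L$ in the coordinates $(x,t)$,
frozen at the nearest pole.

On $\mathcal O_3:=\{T<3T_0,\ \varrho>T_0/2\}$, we have
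$\epsilon^mLu_j=\mathrm O(\epsilon^{1/2})$. By Lemma \ref{lem-per}(b), the Gram
matrix of the bounded vectors $\nabla^m_{X,T}u_j$ has a uniformly bounded
inverse for small $\epsilon$. Hence the least norm solution $(\eta_l)$ of
\[
\sum_{l=0}^m\eta_l\,\partial_x^{m-l}\partial_t^lu_j=-Lu_j,\qquad j=2,\ldots,N,
\]
is real, smooth, and $\mathrm O(\epsilon^{1/2})$. We take
$L_3:=L+\sum_l\eta_l\,\partial_x^{m-l}\partial_t^l$.

Let $L':=\sum_i\omega_iL_i$, where $(\omega_i)$ is a smooth partition of unity
subordinate to the cover. Then $L'$ has smooth real coefficients, and $L'u_j=0$
for $2\le j\le N$. The principal coefficients of $L'-L$ are
$\mathrm O(\epsilon^{1/2})$. The others are uniformly bounded and supported
where $d\le C\epsilon$. Since $W^1\subset L^4$, we get $L'\to L$ in operator
norm as $\epsilon\to0$. So for small $\epsilon$, $L'$ is elliptic and injective
on $W^{2N}\cap W^N_0$, that is, $L'\in\mathfrak L_N(\Omega)$. Parts (a) and (b)
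for $L'$, together with the solutions $u_j$, give (c).
\end{proof}

\section{The a priori estimate}
\label{sec-est}

\subsection{An inequality on Whitney squares}
For $p\le q\le+\infty$ and real $b$, let $Y^q_b$ be the space with quasi-norm
$\|d^{-b}\tilde f\|_{L^q(\diff A/d)}$. For $(q,b)=(p,a)$, this is
$\|f\|^*_{p,\alpha}$. In $\Hp$ we use the Whitney squares
$Q=I_Q\times[\ell,2\ell]$, where $I_Q$ is a dyadic interval of length
$\ell=\ell(Q)$. Then $\|f\|^p_{Y^q_b}$ is comparable to the norm
\begin{equation}
\bigg(\sum_Q\ell(Q)\,\big|\ell(Q)^{-bp}g(Q)\big|^{q/p}\bigg)^{p/q}
\label{eq-seq}
\end{equation}
of the sequence $g(Q)=[f]_Q^p$, with a supremum when $q=+\infty$.

Fix an integer $K\ge1$. Given $Q$, let $I\supset I_Q$ be the dyadic interval of
length $2^K\ell(Q)$, and let $3I$ be its concentric triple. For $k\ge0$, let
$\Aop_kg(Q)$ be the arithmetic mean of $g(Q')$ over the squares with
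$I_{Q'}\subset3I$ and $\ell(Q')=2^{-k}|I|$. By Jensen's inequality, the
operator norm of $\Aop_k$ with respect to \eqref{eq-seq} is at most
$2^{(K-k)bp}$.

The next lemma is a decay estimate of Campanato type, proved by the usual
compactness method.

\begin{lem}
Let $a'\ge a_P(p)$, and let $\mu$ be as in Corollary \ref{cor-model} for $a'$.
There is a constant $C_0$ with the following property. For every $K\ge1$ there
is an integer $n$ such that for all $v\in W^m_\loc(\Hp)$, the sequences
$g(Q):=[\Dop v]_Q^p$ and $h(Q):=[t^mL_Pv]_Q^p$ satisfy
\[
g\le\mathbf Tg+\mathbf Sh,\qquad\text{where}\quad
\mathbf T:=C_02^{-K\mu p}\sum_{k=0}^n2^{ka'p}\Aop_k,\quad
\mathbf S:=n\sum_{k=0}^n\Aop_k .
\]
\label{lem-key}
\end{lem}

\begin{proof}
By scaling and translation, it suffices to treat the finitely many $Q$ with
$I=[0,1]$. They are compact subsets of the rectangle $B$ of Corollary
\ref{cor-model}. Suppose that the inequality fails for every $n$. Along a
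subsequence, it fails at one fixed $Q$, for functions $v_n$ normalized by
$g_n(Q)=1$. Thus
\[
\sum_{k\le n}2^{ka'p}\Aop_kg_n(Q)\le2^{K\mu p}/C_0,\qquad
\sum_{k\le n}\Aop_kh_n(Q)\le1/n .
\]
So $v_n$ is bounded in $W^m_\loc(B)$, and $L_Pv_n\to0$ in $L^2_\loc(B)$. By
Rellich's theorem and the interior estimate, a subsequence converges in
$W^m_\loc(B)$ to a solution $v$ of $L_Pv=0$ with $[\Dop v]_Q=1$. Sobolev's
embedding on each square and Fatou's lemma give
\[
\int_B|v|^pt^{-1-a'p}\diff A\le C2^{K\mu p}/C_0 .
\]
As $t\le2^{1-K}$ on $Q$, Corollary \ref{cor-model} yields $1\le C/C_0$, with
$C$ independent of $K$ and $C_0$. This is false if $C_0$ is large.
\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem \ref{thm-est}, sufficiency in (a), and (b)]
Assume $\alpha<\beta_L(p)$ and $a\notin\{0,\ldots,m-1\}$. Put
$\mu:=\lfloor a\rfloor+1$, and fix $b\in[a,\mu)$. Let $\zeta\in\partial\Omega$
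and $P=P_\zeta$. By our assumptions, there is $a'\in[a_P(p),a)$ for which
Corollary \ref{cor-model} holds with this $\mu$. With respect to
\eqref{eq-seq},
\[
\|\mathbf T\|\le C_02^{-K(\mu-b)p}\sum_{k\ge0}2^{-k(b-a')p}.
\]
We fix $K$ so that this is at most $\frac14$, and likewise with $a$ in place of
$b$.

Suppose now that $\Dop v\in Y^p_a(\Hp)$ and $|t^mL_Pv|\le|f|+\eta\,\Dop v$. With
$h_f(Q):=[f]_Q^p$, Lemma \ref{lem-key} gives
$g\le\mathbf T'g+2^p\mathbf Sh_f$, where
$\mathbf T':=\mathbf T+(2\eta)^p\mathbf S$. For small $\eta$, the positive
operator $\mathbf T'$ has norm at most $\frac12$ for both exponents $a,b$ and
all $q$. In particular $(\mathbf T')^ig\to0$, and iteration gives
$g\le2^p\sum_{i\ge0}(\mathbf T')^i\mathbf Sh_f$. Therefore
\begin{equation}
\|\Dop v\|_{Y^q_b}\le C\|f\|_{Y^q_b},\qquad p\le q\le+\infty.
\label{eq-pert}
\end{equation}

After a rigid motion, $\zeta=0$, and $\Omega$ agrees near $0$ with the region
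above the graph of a function $\varphi$ on $\R$ whose Lipschitz constant
$\eta'$ is as small as we like. We use the standard regularized flattening
$\Phi(x,t):=(x,t+\varphi_t(x))$, where $\varphi_t$ is the mollification of
$\varphi$ at scale $t$. It is a bi-Lipschitz map of $\Hp$ onto that region, and
$t^{|\gamma|-1}|\partial^\gamma(\Phi-\mathrm{id})|\le C\eta'$ for
$1\le|\gamma|\le m$.

Let $\Dop u\in Y^p_a(\Omega)$, and let $\chi$ be a smooth cutoff supported
sufficiently close to $\zeta$. By the chain rule and the assumptions on the
coefficients, \eqref{eq-pert} applies to $v=(\chi u)\circ\Phi$, with $f$ a
constant multiple of $(d^mL(\chi u))\circ\Phi$. Moreover,
$d^m|L(\chi u)-\chi Lu|\le Cd\,\Dop u$. A finite partition of unity now gives,
on $\Omega$,
\begin{equation}
\|\Dop u\|_{Y^q_b}\le C\|d^mLu\|_{Y^q_b}+C\|\Dop u\|_{Y^q_{b-1}} .
\label{eq-glob}
\end{equation}

Take $(q,b)=(p,a)$. The part of the last term which comes from a thin boundary
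layer is absorbed on the left. The rest is controlled by the interior $L^2$
estimate. This proves \eqref{eq-est}.

For (b), we may decrease $a$ slightly so that it is not an integer. If
$u\in\Nul^p_\alpha(L,\Omega)$, Lemma \ref{lem-HL} gives
$\Dop u\in Y^p_a\subset Y^p_{b-1}$. As $\Omega$ is bounded, a Whitney
decomposition shows that $Y^q_b\subset Y^{q'}_{b-1}$ for
$1/q'=\max\{1/q-1,0\}$. So finitely many applications of \eqref{eq-glob} give
$\Dop u\in Y^\infty_b$, and $u=\mathrm O(d^{\,b})$ by Lemma \ref{lem-HL}. Here
$b$ may be arbitrarily close to $\mu$, and $\mu\ge r_0+1\ge m/2$. If $m=2N$,
then $b>N-\frac12$ gives $d^{-N}\Dop u\in L^2$, and cutting off near the
boundary shows that $u\in W^N_0$. For $L=\Delta^N$, integration by parts then
gives $u=0$.
\end{proof}

\subsection{Necessity}

\begin{proof}[Proof of Theorem \ref{thm-est}, necessity in (a)]
Assume \eqref{eq-est}, and choose $\zeta$ so that $P=P_\zeta$ has
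$\beta_P(p)=\beta_L(p)$. We apply \eqref{eq-est} to copies of a function
$v\in C^\infty_c(\Hp)$ which are shrunk towards $\zeta$. In the limit,
$\|\Dop v\|_{Y^p_a}\le C\|t^mL_Pv\|_{Y^p_a}$ on $\Hp$.

For a general smooth $v$ on $\Hp$, put
\[
s_k:=\sum_{Q:\,\ell(Q)=2^{-k}}\ell(Q)^{1-ap}[\Dop v]_Q^p,\qquad k\in\Z,
\]
and suppose that $s_k\le C\min\{1,2^k\}$. We cut $v$ off across the layer
$2^{-n}\le t\le2^{1-n}$, and also at a large distance which we send to
infinity. This gives, with $C$ independent of $n$,
\begin{equation}
\sum_{k<n}s_k\le C\|t^mL_Pv\|^p_{Y^p_a}+Cs_n .
\label{eq-nec}
\end{equation}

If $a\in\{0,\ldots,m-1\}$, take $v=t^a\chi$, where $\chi\in C^\infty_c(\C)$
equals $1$ near $0$. Then $L_Pv$ is bounded with bounded support, and
$s_k\asymp1$ for large $k$. The right-hand side of \eqref{eq-nec} stays bounded
as $n\to+\infty$ and the left-hand side does not, a contradiction.

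If $a\le a_P(p)$ is not one of these integers, then $a\le a_j(p)$ and $a<r_j$
for some $j$. Take the solution $v=U$ of Lemma \ref{lem-exist}; the bound on
$s_k$ follows from Lemma \ref{lem-HL}. Now \eqref{eq-nec} reads
$\sum_{k<n}s_k\le Cs_n$. As $s_n$ is bounded, the series converges. Then
$s_n\to0$, so all $s_k$ vanish and $U=0$, again a contradiction.
\end{proof}

\section{Concluding remarks}

\subsection{Individual operators}
For a given $L\in\mathfrak L_N(\Omega)$ with $N\ge2$, and for $p<\frac13$,
Theorem \ref{thm-main} places the uniqueness threshold between $\beta(N,p)$ and
$-1-Np$, but does not determine it. The perturbation in part (c) cannot be
dispensed with. Indeed, $\Delta^2$ on a non-circular ellipse has the upper value
\cite[Section 8]{BH}, while by (c) it is a limit of operators with the lower
value. So the uniqueness threshold is a discontinuous function of the operator.
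By Theorem \ref{thm-est}, the threshold for the a priori estimate is the
sawtooth for every operator in $\mathfrak L_N(\Omega)$.

\subsection{The endpoint}
The proof of Theorem \ref{thm-reg} uses the integrability of $u$ only through
\eqref{eq-littleo}. Hence Theorem \ref{thm-main}(a) remains true under the
weaker hypothesis
\[
\int_{\{d<\rho\}}|u|^p\diff A=\mathrm o\big(\rho^{-\beta(N,p)}\big),
\qquad\rho\to0.
\]
For the rough coefficients and domains of Theorem \ref{thm-est}(b), the
endpoint $\alpha=\beta_L(p)$ is left open.

\end{document}
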